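# Randomly permuted ADMM: dimension-free rates, almost sure convergence, and a convex counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Luo and Ye proved that the expected iterates of randomly permuted ADMM converge on nonsingular linear systems, with a rate bound that deteriorates linearly in the number of blocks. We determine the spectral gap of their method on every instance, up to absolute constants. With dual step size at most 1/5, we prove that the iterates themselves converge, almost surely and in mean square, on equality-constrained convex quadratic programs. Finally, we show that for every dual step size in (0,1] there is a three-block separable convex problem on which the method diverges almost surely.

## 1. Introduction

Consider

$$\min f(x_1,\dots,x_n)\quad\text{subject to}\quad Ax=\sum_iA_ix_i=b,$$

with augmented Lagrangian $f(x)-\mu^T(Ax-b)+\frac\beta2|Ax-b|^2$, where $\beta>0$. An epoch of randomly permuted ADMM (RP-ADMM) minimizes this function exactly over each block, in a fresh uniformly random order, and then sets

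$$\mu\leftarrow\mu-\gamma\beta(Ax-b).$$

The original method has dual step size $\gamma=1$.

We write $|\cdot|$ for the Euclidean norm and $|x|_W^2=x^TWx$. For $f(x)=\frac12x^THx+a^Tx$ with $H\succeq0$, put

$$\mathcal G=H+\beta A^TA,\qquad D=\operatorname{Diag}(\mathcal G_{11},\dots,\mathcal G_{nn}).$$

We assume $D\succ0$, so that the block minimizers are unique, and set

$$G=D^{-1/2}\mathcal GD^{-1/2},\qquad \lambda=\lambda_{\min}(G)\in[0,1].$$

By a *linear system* we mean the case where $f=0$ and $A$ is square and nonsingular.

### Previous results

Cyclic ADMM can diverge on a three-block linear system [1]. For linear systems and $\gamma=1$, Sun, Luo and Ye [8] proved that the expected iteration matrix $M$ of RP-ADMM satisfies

$$\rho(M)\le1-\frac{\lambda}{2n}.$$

Their proof places the spectrum of a matrix $QG$, defined in Section 2, in $[\frac\lambda n,\frac43-\frac4{9(n+1)}]$. They conjectured that the factor $n$ can be removed from the complexity, and noted that this requires better bounds at both ends of the spectrum.

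Li and Sun [6] recently obtained the optimal order of complexity for randomly permuted coordinate descent, which is the unconstrained case. For scalar blocks, their result bounds the lower end of the spectrum by a constant times $\lambda$. Combined with [8], this gives a spectral gap for $M$ of order at least $\min\{\lambda,1/n\}$.

Chen, Li, Liu and Ye [2] extended convergence of the expected iterates to quadratic programs. Less is known about the iterates themselves:

- Mihić, Zhu and Ye [7] give a spectral criterion for almost sure convergence that must be checked on each instance.
- Cipolla and Gondzio [3] obtain almost sure convergence with a problem-dependent number of sweeps per dual update.
- Small-step analyses of multi-block ADMM, such as that of Hong and Luo [4], use a problem-dependent $\gamma$.

Mean-square rates for RP-ADMM are listed as open in [5].

### New results

**Theorem 1 (the original method).** For every linear system, with $\gamma=1$,

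$$1-\lambda\ \le\ \rho(M)\ \le\ \bar\rho:=\max\{1-\lambda/3,\ 0.9993\}.$$

In particular, $\lambda/1500\le1-\rho(M)\le\lambda$, whatever the number and sizes of the blocks. Moreover,

$$\big|\mathbb E(Ax^k-b,\ \mu^k/\beta)\big|\le(1+2k)\,\bar\rho^{\,k}\,\big|(Ax^0-b,\ \mu^0/\beta)\big|.$$

**Theorem 2 (convergence of the iterates).** Let $f$ be convex quadratic, suppose a KKT point exists, and let $\gamma>0$ satisfy

$$\gamma\beta A^TA\preceq\tfrac15\mathcal G. \tag{1}$$

This holds for all data if $\gamma\le1/5$. It holds for $\gamma=1$ if $4\beta A^TA\preceq H$.

Then $(x^k,\mu^k)$ converges geometrically, almost surely and in mean square, to a possibly random KKT point.

Suppose also that $\mathcal G\succ0$ and $A$ has full row rank. Let $(x^*,\mu^*)$ be the KKT point, and put

$$\theta=\gamma\beta\,\lambda_{\min}(A\mathcal G^{-1}A^T),\qquad \mathcal E_k=|x^k-x^*|^2_{D+\mathcal G}+\frac{|\mu^k-\mu^*|^2}{\gamma\beta}.$$

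Then, for an absolute constant $C$,

$$\mathbb E\,\mathcal E_k\le C(1-\lambda\theta/72)^k\mathcal E_0.$$

For linear systems $\theta=\gamma$. Thus $\gamma=1/5$ gives relative mean-square error $\epsilon$ in $O(\lambda^{-1}\log(2/\epsilon))$ epochs.

**Theorem 3 (divergence on a convex problem).** For every $\gamma\in(0,1]$ there is a three-block problem with five variables, three constraints, a separable convex piecewise quadratic objective and a unique KKT point, with the following property. From every starting point in a nonempty open cone, RP-ADMM with $\beta=1$ satisfies

$$\liminf_{k\to\infty}\frac1k\log|(x^k,\mu^k)|>0\quad\text{almost surely}.$$

In a six-variable version with two nonnegativity constraints, the expected iterates are unbounded as well.

We do not settle almost sure convergence on all linear systems for $1/5<\gamma\le1$. The numerical constants are not optimized.

## 2. One random sweep

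Let $G\succeq0$ have identity diagonal blocks. For an order $\pi$, let $L_\pi$ keep the block $G_{ij}$ when $j=i$ or $j$ precedes $i$, and have zero blocks elsewhere. Put $Q=\mathbb EL_\pi^{-1}$. Reversing $\pi$ transposes $L_\pi$, so $Q$ is symmetric.

One sweep of exact block minimization of $\frac12|y|_G^2-v^Ty$, started at zero, produces $y=L_\pi^{-1}v$. Since $L_\pi+L_\pi^T=I+G$,

$$2v^Ty=|y|^2+|y|_G^2. \tag{2}$$

**Proposition 4.** Let $\lambda=\lambda_{\min}(G)$.

- **(a)** $\frac23(I+G)^{-1}\preceq Q\preceq2(I+G)^{-1}$.
- **(b)** For every $v$, we have $v^TQv\le2\,\mathbb E|y|^2$ and $\mathbb E|y|^2_{Q^{-1}}\le5\,\mathbb E|y|^2$.
- **(c)** The eigenvalues of $QG$ lie in $[\frac23\lambda,\ \frac43-\frac1{3000}]$.

In particular, the constant $4/3$ is not asymptotically tight, contrary to the numerical remark after Lemma 2 of [8].

It suffices to treat $G\succ0$. For singular $G$, apply the result to $(1-\delta)G+\delta I$ and let $\delta\downarrow0$. Part (a) keeps $Q$ invertible in the limit.

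Write $F=G^{1/2}=[F_1,\dots,F_n]$ and $v=Fw$. The matrices $\Pi_i=F_iF_i^T$ are orthogonal projections. The equation $L_\pi y=v$ says that

$$y_i=F_i^T\Big(w-\sum_{j\text{ before }i}F_jy_j\Big).$$

Consequently,

$$w-Fy=T_\pi w,\qquad T_\pi=(I-\Pi_{\pi(n)})\cdots(I-\Pi_{\pi(1)}). \tag{3}$$

For $R\subseteq\{1,\dots,n\}$, let $Z_R$ be the average of such products over all orders of $R$, with $Z_\emptyset=I$. It is a symmetric contraction, so $S_R:=I-Z_R\succeq0$. We omit the subscript for the full index set. By (3), $S=FQF$, which has the same spectrum as $QG$.

### 2.1 Half-step sweeps

Starting from $e=w$, visit the indices of $R$ in uniformly random order. At index $i$, record $p_i=\Pi_ie$ and replace $e$ by $e-p_i/2$. This decreases $|e|^2$ by $\frac34|p_i|^2$. Let $R_i$ be the set of indices visited after $i$, and define

$$P_R(w)=\mathbb E\sum_{i\in R}|p_i|^2,\qquad \Delta_R(w)=\mathbb E\sum_{i\in R}\langle p_i,S_{R_i}p_i\rangle\ge0.$$

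The next lemma turns the Jordan-product induction of [8] into an exact identity.

**Lemma 5.** We have

$$\langle w,S_Rw\rangle=P_R(w)-\tfrac14\Delta_R(w), \tag{4}$$

$$\tfrac23P_R(w)\le\langle w,S_Rw\rangle\le P_R(w). \tag{5}$$

If $R'\subseteq R$ is random and its law is invariant under permutations of $R$, then

$$\mathbb ES_{R'}\preceq\tfrac32S_R. \tag{6}$$

*Proof.* Conditioning on the first index gives $Z_R=|R|^{-1}\sum_{i\in R}Z_{R\setminus i}(I-\Pi_i)$. Put $w_i=w-\Pi_iw/2$. Since $Z_{R\setminus i}$ is symmetric,

$$\langle w,Z_Rw\rangle=\frac1{|R|}\sum_{i\in R}\Big[\langle w_i,Z_{R\setminus i}w_i\rangle-\tfrac14\langle\Pi_iw,Z_{R\setminus i}\Pi_iw\rangle\Big].$$

Iterating on the first term gives

$$\langle w,Z_Rw\rangle=|w|^2-\tfrac34P_R-\tfrac14(P_R-\Delta_R),$$

which is (4). Since $P_R(w)\le\frac43|w|^2$, we get $S_R\preceq\frac43I$ for every $R$. Hence $\Delta_R\le\frac43P_R$, and (5) follows.

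Given $|R'|=j$, a random sweep of $R'$ has the law of the first $j$ steps of a random sweep of $R$. Thus $\mathbb EP_{R'}\le P_R$, and (5) gives (6). ∎

The next proof adapts the Moreau-envelope induction of Li and Sun [6, Lemma 3.1] to blocks and half steps.

**Lemma 6.** If $\tau>0$ and $\tau+\lambda\ge1$, then $P(w)\ge\langle w,G(G+\tau I)^{-1}w\rangle$.

*Proof.* Define

$$\psi_R(w)=|w|^2-\min_z\big(|w-Fz|^2+\tau|z|^2\big),$$

where $z$ is supported on the blocks in $R$. For the full index set, $\psi_R(w)$ is the claimed lower bound. We prove $P_R\ge\psi_R$ by induction on $|R|$. Both sides vanish for $R=\emptyset$.

Let $z$ be the minimizer, $q_i=F_i^Tw$, and $w_i=w-F_iq_i/2$. Optimality gives $F_i^T(w-Fz)=\tau z_i$ for $i\in R$.

In the minimum defining $\psi_{R\setminus i}(w_i)$, use $z$ with its $i$th block set to zero. The residual is $w-Fz+F_i(z_i-q_i/2)$. Therefore

$$\begin{aligned}
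\psi_{R\setminus i}(w_i)&\ge\psi_R(w)-\tfrac34|q_i|^2-2\tau\langle z_i,z_i-q_i/2\rangle-|z_i-q_i/2|^2+\tau|z_i|^2\\
&=\psi_R(w)-|q_i|^2+(1+\tau)\langle z_i,q_i-z_i\rangle.
\end{aligned}$$

Also,

$$\sum_{i\in R}\langle z_i,q_i-z_i\rangle=|z|_G^2+(\tau-1)|z|^2\ge0.$$

The recursion $P_R(w)=|R|^{-1}\sum_{i\in R}\big(|q_i|^2+P_{R\setminus i}(w_i)\big)$ completes the induction. ∎

**Proof of Proposition 4(a) and the lower bound in (c).** Lemmas 5 and 6 give

$$S\succeq\tfrac23G(G+\tau I)^{-1}.$$

Taking $\tau=1$ gives the lower bound in (a). Letting $\tau\downarrow1-\lambda$ gives $S\succeq\frac23\lambda I$. For the upper bound in (a), use (2):

$$v^Ty=2v^Ty-\tfrac12|y|^2_{I+G}\le2v^T(I+G)^{-1}v,$$

and take expectations. ∎

### 2.2 A two-time identity

Generate the order by independent uniform times $t_1,\dots,t_n\in[0,1]$. Fix $h\in\{\frac12,1\}$. Let $U_{s,t}$ be the product of the factors $I-h\Pi_i$ with $t_i\in(s,t]$, later factors on the left. Put $e(t)=U_{0,t}w$.

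A superscript $(i)$ means that factor $i$ is omitted. Such quantities are independent of $t_i$. Put $p_i(t)=\Pi_ie^{(i)}(t)$, and for $s\le t$ define

$$d(t)=\mathbb E|e(t)|^2,\qquad \Gamma(s,t)=\mathbb E\langle e(s),e(t)\rangle,$$

$$C(s,t)=\sum_i\mathbb E\langle p_i(s),p_i(t)\rangle,\qquad c(t)=C(t,t),$$

$$J(s,t)=\sum_i\mathbb E\langle p_i(s),U^{(i)}_{s,t}p_i(s)\rangle.$$

These functions are polynomials on $0\le s\le t\le1$. To see this, condition on which of the three intervals cut out by $s,t$ contains each time.

**Lemma 7.** We have $d'=-h(2-h)c$, and

$$\Gamma(s,t)=d(s)-h\int_s^tC(s,\tau)\,d\tau, \tag{7}$$

$$d(\tfrac12)-\Gamma(0,1)=h^2\int_0^{1/2}J(s,1-s)\,ds. \tag{8}$$

*Proof.* At time $t_i$, the vector $e$ jumps by $-hp_i(t_i)$, and its squared norm drops by $h(2-h)|p_i(t_i)|^2$. This gives $d'$.

If $t_i=\tau>s$, then $e(s)=e^{(i)}(s)$, so $\langle e(s),p_i(\tau)\rangle=\langle p_i(s),p_i(\tau)\rangle$. Summing the jumps in $(s,t]$ gives (7).

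If $t_i=\tau<t$, then

$$e(t)=e^{(i)}(t)-hU^{(i)}_{\tau,t}p_i(\tau).$$

Pairing the jumps in $(0,s]$ with $e(t)$ therefore gives

$$\Gamma(s,t)=\Gamma(0,t)+\int_0^s\big(-hC(\tau,t)+h^2J(\tau,t)\big)\,d\tau.$$

Together with (7), this shows $(\partial_s-\partial_t)\Gamma=h^2J$. Integrating along $t=1-s$ gives (8). ∎

**Proof of Proposition 4(b).** Take $h=1$, so that $Y:=\mathbb E|y|^2=\int_0^1c$. Since $U^{(i)}_{s,t}$ is a contraction, $J(s,t)\le c(s)$. By (8),

$$v^TQv=|w|^2-\Gamma(0,1)\le2\int_0^{1/2}c\le2Y.$$

The Efron–Stein inequality [9, Theorem 3.1] states that a square-integrable function $\Phi$ of independent variables satisfies $\operatorname{Var}\Phi\le\sum_i\mathbb E(\Phi-\Phi_i)^2$, whenever $\Phi_i$ does not depend on the $i$th variable. Apply it to each coordinate of $e(1)$. Since $|e(1)-e^{(i)}(1)|\le|y_i|$, equation (3) gives

$$\mathbb E|y-Qv|_G^2=\mathbb E|e(1)-\mathbb Ee(1)|^2\le Y.$$

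Also $\mathbb E|y-Qv|^2\le Y$, because $\mathbb Ey=Qv$. By (a),

$$\mathbb E|y|^2_{Q^{-1}}=v^TQv+\mathbb E|y-Qv|^2_{Q^{-1}}\le2Y+\tfrac32(Y+Y)=5Y.\qquad∎$$

**Proof of the upper bound in Proposition 4(c).** Take $h=\frac12$ and $|w|=1$. Put $g(t)=\sqrt{d(t)}$, $r=g(1)$ and $\Delta=\Delta(w)$. By (4),

$$4-3\langle w,Sw\rangle=4r^2+\tfrac34\Delta.$$

Suppose this is less than $1/1000$. Then $r<1/60$ and $\Delta<1/750$. We derive two incompatible bounds on $g(\frac12)$.

*Lower bound.* Fix $i$ and $s<1$. Condition on the set $R=\{j\ne i:t_j>s\}$ and on the times $t_j\le s$ with $j\ne i$. This fixes $p_i(s)$.

Each factor $I-\Pi_j/2$ is the average of $I$ and $I-\Pi_j$. Hence the conditional mean of $U^{(i)}_{s,t}$ is $\mathbb EZ_{R'}$, where $R'$ keeps each element of $R$ independently with probability $(t-s)/(2(1-s))$. By (6),

$$c(s)-J(s,t)\le\tfrac32\sum_i\mathbb E\big\langle p_i(s),S_{\{j\ne i:\,t_j>s\}}\,p_i(s)\big\rangle.$$

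The sum on the right is nonnegative, and its integral over $s\in[0,1]$ is $\Delta$. Thus (8) gives

$$d(\tfrac12)-\Gamma(0,1)\ge\tfrac13\big(1-d(\tfrac12)\big)-\tfrac38\Delta.$$

Since $\Gamma(0,1)\ge-r$,

$$4d(\tfrac12)\ge1-3r-\tfrac98\Delta>0.948.$$

Hence $g(\frac12)>0.48$. As $g$ is nonincreasing, $g>r$ on $[0,\frac12]$.

*Upper bound.* For $s\le\frac12$, write $g=g(s)$. By Cauchy–Schwarz, $\Gamma(s,1)\le rg$ and $C(s,\tau)\le\sqrt{c(s)c(\tau)}$. So (7) gives

$$g(g-r)\le\frac12\Big((1-s)\,c(s)\int_s^1c\Big)^{1/2}.$$

Substitute $c(s)=-\frac83gg'$ and $\int_s^1c=\frac43(g^2-r^2)$, and square. The result is

$$\frac{d}{ds}\log\frac{(g-r)^2}{g}=\frac{g'(g+r)}{g(g-r)}\le-\frac9{8(1-s)}.$$

Integrating over $[0,\frac12]$ gives

$$\frac1{g(\frac12)}\left(\frac{g(\frac12)-r}{1-r}\right)^2\le2^{-9/8}<0.46.$$

The left side increases with $g(\frac12)$ and is nonincreasing in $r$. It is therefore at least $(27.8/59)^2/0.48>0.462$, a contradiction. ∎

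## 3. Proof of Theorem 1

Put $r=Ax-b$, $m=\mu/\beta$ and $\bar A=\sqrt\beta AD^{-1/2}$. The means evolve by

$$r^+=r+\bar AQ\bar A^T(m-r),\qquad m^+=m-r^+.$$

The symmetric matrix $\bar AQ\bar A^T$ has the spectrum of $QG$. In an orthonormal eigenbasis, the recursion splits into blocks

$$M_s=\begin{pmatrix}1-s&s\\s-1&1-s\end{pmatrix},\qquad s\in\operatorname{spec}(QG).$$

As in [8], the eigenvalues of $M_s$ are $1-s\pm\sqrt{s(s-1)}$. We apply Proposition 4(c).

- If $s\le1$, their modulus is $\sqrt{1-s}\le1-\lambda/3$.
- If $s>1$, their modulus is at most $0.333+\sqrt{1.333\cdot0.333}<0.9993$.

This proves $\rho(M)\le\bar\rho$. By Proposition 4(a), the smallest $s$ is at most $2\lambda/(1+\lambda)$. Hence

$$\rho(M)\ge\sqrt{\frac{1-\lambda}{1+\lambda}}\ge1-\lambda.$$

Finally, $M_s$ has Frobenius norm at most $\sqrt3$. Its Schur form gives

$$\|M_s^k\|\le\bar\rho^{\,k}+\sqrt3\,k\bar\rho^{\,k-1}\le(1+2k)\bar\rho^{\,k}.\qquad∎$$

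**Remark.** A constant term in $\bar\rho$ is necessary. Take scalar blocks and $G=(1-\frac2n)I+\frac2n\mathbf1\mathbf1^T$. In visiting order, the entries of $L_\pi^{-1}\mathbf1$ are $(1-\frac2n)^{j-1}$. By symmetry, $\mathbf1$ is an eigenvector of $QG$, and its eigenvalue tends to $\frac32(1-e^{-2})>1.296$. Thus $\rho(M)>0.91$ for large $n$, although $\lambda\to1$. The literal inequality $\rho(M)\le1-\lambda/2$ conjectured in [8] is therefore false. Theorem 1 proves it with a different absolute constant.

## 4. Proof of Theorem 2

Fix a KKT point $(x^*,\mu^*)$. Write $x$ for the normalized error $D^{1/2}(x-x^*)$, and put

$$u=\frac{\mu-\mu^*}{\sqrt{\gamma\beta}},\qquad N=\sqrt{\gamma\beta}\,AD^{-1/2}.$$

Condition (1) becomes $|Nx|^2\le|x|_G^2/5$. An epoch is

$$v=N^Tu-Gx,\qquad y=L_\pi^{-1}v,\qquad x^+=x+y,\qquad u^+=u-Nx^+.$$

The KKT set is $\mathcal K=\ker G\times\ker N^T$, and every order fixes it pointwise.

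**A Lyapunov function.** Put $\nu=u+Nx$, so that $\nu^+=u$. Define

$$V=|x|^2_{Q^{-1}}+|\nu|^2+\tfrac{21}4\big(|x|_G^2-2\langle\nu,Nx\rangle\big).$$

Completing the square gives

$$V=|x|^2_{Q^{-1}}+\big|u-\tfrac{17}4Nx\big|^2+\tfrac{21}4|x|_G^2-\big(\tfrac{21}4\big)^2|Nx|^2. \tag{9}$$

We have $\frac12(I+G)\preceq Q^{-1}\preceq\frac32(I+G)$ and $\frac12+\frac{21}4>\frac15(\frac{21}4)^2$. Hence $V$ is equivalent to $|x|^2+|x|_G^2+|u|^2$, with absolute constants.

Condition on the current state. Using $\mathbb Ey=Qv$ and (2), the three parts of $V$ change by

$$\begin{aligned}
\mathbb E|x^+|^2_{Q^{-1}}-|x|^2_{Q^{-1}}&=2\langle u,Nx\rangle-2|x|_G^2+\mathbb E|y|^2_{Q^{-1}},\\
|\nu^+|^2-|\nu|^2&=-2\langle u,Nx\rangle-|Nx|^2,\\
\big(|x^+|_G^2-2\langle\nu^+,Nx^+\rangle\big)-\big(|x|_G^2-2\langle\nu,Nx\rangle\big)&=-|y|^2+2|Nx|^2.
\end{aligned}$$

Therefore

$$\mathbb EV^+-V=\mathbb E|y|^2_{Q^{-1}}-\tfrac{21}4\mathbb E|y|^2-2|x|_G^2+\tfrac{19}2|Nx|^2.$$

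Proposition 4(b) and condition (1) now give

$$\mathbb EV^+\le V-\mathcal D,\qquad \mathcal D:=\tfrac14\mathbb E|y|^2+\tfrac1{10}|x|_G^2. \tag{10}$$

**Convergence.** As a function of $\xi=(x,u)$, $\mathcal D$ is a positive semidefinite quadratic form with kernel exactly $\mathcal K$. Let $\delta(\xi)$ be the distance to $\mathcal K$ in the norm $\sqrt V$. Then $\mathcal D\ge c\delta^2$ for some $c\in(0,1)$.

Apply (10) to $\xi$ minus its nearest point in $\mathcal K$. This gives

$$\mathbb E\,\delta(\xi^+)^2\le(1-c)\,\delta(\xi)^2.$$

The finitely many epoch maps are linear and fix $\mathcal K$, so $|\xi^+-\xi|=O(\delta(\xi))$. For any $\varrho\in(1-c,1)$, it follows that

$$\mathbb E\sum_k\varrho^{-k}\big(|\xi^{k+1}-\xi^k|^2+\delta(\xi^k)^2\big)<\infty.$$

Thus $\xi^k$ converges geometrically, almost surely and in mean square, to a point of $\mathcal K$.

**The explicit rate.** Suppose $G\succ0$ and $N$ has full row rank. Then $\theta=\lambda_{\min}(NG^{-1}N^T)\in(0,\frac15]$. By Proposition 4(b) and (c),

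$$\mathbb E|y|^2\ge\tfrac12v^TQv\ge\tfrac\lambda3|v|^2_{G^{-1}}.$$

Since $N^Tu=v+Gx$,

$$|u|^2\le\frac2\theta\big(|v|^2_{G^{-1}}+|x|_G^2\big).$$

Also $|x|^2_{Q^{-1}}\le3|x|_G^2/\lambda$. Substituting in (9) gives

$$\begin{aligned}
V&\le\Big(\frac3\lambda+\frac{25}2+\frac4\theta\Big)|x|_G^2+\frac4\theta|v|^2_{G^{-1}}\\
&\le\frac{72}{\lambda\theta}\Big(\frac1{10}|x|_G^2+\frac\lambda{12}|v|^2_{G^{-1}}\Big)\le\frac{72}{\lambda\theta}\mathcal D.
\end{aligned}$$

Hence $\mathbb EV^+\le(1-\lambda\theta/72)V$. The norm equivalence above finishes the proof. ∎

## 5. Proof of Theorem 3

The example contains a slow primal–dual oscillation whose speed depends on the curvature of the third block's objective. That curvature switches during one quarter of each oscillation, and the switching increases the amplitude. Notation in this section is local.

### 5.1 The problem

Fix $\gamma\in(0,1]$. Let $K$ be sufficiently large, depending on $\gamma$, and put $\varepsilon=K^{-8}$ and $\Lambda=K^6$. The blocks are $x_1,x_2\in\mathbb R$ and $x_3=(w,s,t)\in\mathbb R^3$. With $\ell=K\max\{-s,t\}$, minimize the convex function

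$$f=\frac{\varepsilon^2}2\Big(\Lambda t^2+49w^2+50(w+\ell)_+^2\Big)$$

subject to

$$x_1-x_2+\varepsilon w=0,\qquad \varepsilon x_1+\varepsilon^2\Lambda t=0,\qquad \varepsilon\sqrt\Lambda\,(s-x_1)=0.$$

The origin is the only feasible point with $f=0$. Since $\nabla f(0)=0$ and $A_3$ is invertible, its only multiplier is zero. Each $A_i$ has full column rank, so all block minimizers are unique.

Write the three multipliers as $\varepsilon m$, $\nu$ and $\varepsilon p/\sqrt\Lambda$. Define

$$z=\frac{x_1-x_2}\varepsilon+w-m,\qquad g=\varepsilon x_1+\varepsilon^2\Lambda t,$$

$$\eta=50(w+\ell)_+,\qquad u=-49w-\eta.$$

The optimality conditions just after each block update are

$$\begin{aligned}
\text{block 1:}\quad&z=\nu-g-\varepsilon p+\varepsilon\Lambda(s-x_1),\\
\text{block 2:}\quad&z=0,\\
\text{block 3:}\quad&z=u,\qquad\Lambda(s-x_1)=p+K\vartheta\eta,\qquad t=\nu-g-K(1-\vartheta)\eta/\Lambda,
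\end{aligned}\tag{11}$$

for some $\vartheta\in[0,1]$. The dual update is

$$m^+=(1-\gamma)m-\gamma z,\qquad\nu^+=\nu-\gamma g,\qquad p^+=p-\gamma\Lambda(s-x_1). \tag{12}$$

It changes $z$ to $(1+\gamma)z+\gamma m$.

Put $X=(x_1+x_2)/2$ and $R=\sqrt{X^2+\nu^2}$. Let $\mathcal U$ be the open cone defined by

$$|z|<6R,\quad|u|<8R,\quad|m|<2R,\quad|p|<K^3R,\quad|s-X|<K^{-2}R,\quad|t-\nu|<K^{-2}R.$$

It contains the point $x_1=x_2=1$, $x_3=(0,1,-1)$, $\mu=(0,-1,0)$.

### 5.2 One epoch

Implied constants below do not depend on $K$, the state or the order.

**Lemma 8.** For large $K$, every order maps $\mathcal U$ into itself. An epoch started in $\mathcal U$ satisfies $X^+-X=O(\varepsilon R)$ and

$$\mathbb E(X^+-X)=\varepsilon(q\nu+e)+O(\varepsilon R/K),\qquad \nu^+-\nu=-\gamma\varepsilon X+O(\varepsilon R/K), \tag{13}$$

where $q=899/1200$ and $|e|\le R/50$. For any fixed $\delta>0$ and sufficiently large $K$,

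$$e=\begin{cases}0,&\max\{-X,\nu\}\ge\delta R,\\-\nu/1200,&\max\{-X,\nu\}\le-\delta R.\end{cases}\tag{14}$$

*Proof.* Throughout the sweep, $X,\nu,R$ denote their initial values. Initially $\ell=O(KR)$ and $49|w|\le|u|+50|\ell|$. Hence $w=O(KR)$ and $x_1=X+O(\varepsilon KR)$. The following calculations show that each block update preserves these estimates, together with $z,u=O(R)$ and $s-X,\ t-\nu=O(K^{-2}R)$.

*Block 1.* Increasing $x_1$ by $\varepsilon\zeta$ increases $z$ by $\zeta$. It decreases the right side of the first equation in (11) by $\varepsilon^2(1+\Lambda)\zeta$. Thus $x_1$ increases by $\varepsilon(\nu-z+O(R/K))$, and the new $z$ is $\nu+O(R/K)$.

*Block 2.* The variable $x_2$ increases by $\varepsilon z$, and the new $z$ is zero.

*Block 3.* Denote the new values by primes. From $z'=z+w'-w=u'$ we get

$$50w'+50(w'+\ell')_+=w-z.$$

Hence $w',\eta'=O(KR+|\ell'|)$. The other two conditions in (11) give $|\ell'|\le O(KR)+K^{-4}\eta'$. For large $K$, it follows that $w',\eta'=O(KR)$, and then

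$$s'=X+O(K^{-3}R),\qquad t'=\nu+O(K^{-3}R). \tag{15}$$

In particular, $\ell'-\ell=O(R/K)$. For some $\chi\in[0,1]$,

$$(w'+\ell')_+-(w+\ell)_+=\chi\,(w'-w+\ell'-\ell).$$

Substituting this and $w'-w=z'-z$ into the definition of $u$ gives

$$z'=u'=(1-\alpha)z+\alpha u+O(R/K),\qquad\alpha=\frac1{50+50\chi}\in\Big[\frac1{100},\frac1{50}\Big]. \tag{16}$$

The identity $49(w+\ell)+50(w+\ell)_+=49\ell-u$ shows that $w+\ell$ has the sign of $49\ell-u$. Both before and after the update,

$$49\ell-u=49K\max\{-X,\nu\}+O(R).$$

For large $K$, we therefore have $\alpha=1/100$ in the first case of (14), and $\alpha=1/50$ in the second.

*Drift.* Now let $z,u$ denote their initial values, and let $\alpha_\pi$ be the coefficient in (16) for the order $\pi$. Up to $O(R/K)$, the increments are:

| Order | $2(X^+-X)/\varepsilon$ |
|---|---|
| 123 | $2\nu-z$ |
| 132 | $2\nu-z+\alpha_{132}(u-\nu)$ |
| 213 | $\nu+z$ |
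| 231 | $\nu+z-\alpha_{231}u$ |
| 312 | $2\nu-z-\alpha_{312}(u-z)$ |
| 321 | $\nu+z+\alpha_{321}(u-z)$ |

Averaging gives the first formula in (13), with

$$12e=(\alpha_{132}-\alpha_{231})u+(\alpha_{321}-\alpha_{312})(u-z)-\big(\alpha_{132}-\tfrac1{100}\big)\nu.$$

Thus $|e|\le23R/1200<R/50$, and (14) holds. The formula for $\nu^+$ follows from (12). In particular, $R^+=(1+O(\varepsilon))R$.

*Invariance.* By the three update formulas, at the end of the sweep $|z|\le1.2R$ and $|u|\le6.2R$. At that time $\Lambda(s-x_1)=p+O(K^2R)$, by (11) and because $x_1$ moves by only $O(\varepsilon R)$. Hence (12) gives

$$|m^+|\le(2-0.8\gamma)R,\qquad|z^+|\le4.4R,\qquad|p^+|\le(1-\gamma)K^3R+O(K^2R).$$

Together with (15), these imply all the inequalities defining $\mathcal U$ when $K$ is large. ∎

### 5.3 Exponential growth

Introduce polar coordinates by $\sqrt\gamma X=\rho\sin\phi$ and $\sqrt q\,\nu=\rho\cos\phi$. Put $\Omega=\sqrt{\gamma q}$ and $\kappa=e/(\sqrt q\rho)$. Directional derivatives along the drift vector $(q\nu+e,-\gamma X)$ are

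$$(\log\rho)^{\boldsymbol\cdot}=\Omega\kappa\sin\phi,\qquad\dot\phi=\Omega(1+\kappa\cos\phi).$$

We have $|\kappa|\le\bar\kappa(\phi):=R/(50\sqrt q\rho)$. This is a continuous function of $\phi$ alone, and $\bar\kappa(\pi)=1/(50q)<1/2$.

For $\omega>0$, let $\mathcal B$ be the union of the $\omega$-neighborhoods of the angles $\pi/2$ and $\pi$. These are the two angles at which $\max\{-X,\nu\}=0$. For small $\omega$, we have $\bar\kappa|\cos\phi|\le1/2$ on $\mathcal B$.

Outside $\mathcal B$, equation (14) applies once $K$ is large. It gives $\kappa=|\cos\phi|/899$ on $(\pi/2,\pi)$ and $\kappa=0$ elsewhere. Consequently, everywhere,

$$\dot\phi\ge\Omega/2,\qquad(\log\rho)^{\boldsymbol\cdot}\ge j_\omega(\phi)\,\dot\phi,$$

where

$$j_\omega(\phi)=\begin{cases}-2\max\bar\kappa,&\phi\in\mathcal B,\\|\cos\phi|\sin\phi/899,&\phi\in(\pi/2,\pi)\setminus\mathcal B,\\0,&\text{otherwise}.\end{cases}$$

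As $\omega\downarrow0$, the integral of $j_\omega$ over a period tends to $1/1798$. Fix $\omega$ so that this integral is positive.

Since $j_\omega$ is bounded and piecewise continuous, it has a smooth periodic minorant with positive mean $c_0$. Subtracting that mean gives a smooth periodic function $\psi$ with mean zero and $\psi\le j_\omega-c_0$. Define

$$W(X,\nu)=\log\rho-\int_0^\phi\psi.$$

This function is smooth on the punctured plane and does not depend on $K$. It satisfies

$$W=\log R+O(1),\qquad\nabla W=O(R^{-1}),\qquad\nabla^2W=O(R^{-2}).$$

Its derivative along the drift vector is at least $c_0\Omega/2$. Taylor's formula and Lemma 8 give, throughout $\mathcal U$,

$$|W^+-W|=O(\varepsilon),\qquad\mathbb E(W^+-W)\ge\varepsilon\big(c_0\Omega/2-O(1/K)\big)\ge\varepsilon c_0\Omega/4$$

for sufficiently large $K$. The iterates never leave $\mathcal U$. The strong law for bounded martingale differences now yields

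$$\liminf_{k\to\infty}\frac{\log R_k}k\ge\frac{\varepsilon c_0\Omega}4>0\quad\text{almost surely}.$$

### 5.4 Unbounded expected iterates

Replace $t$ by $t_+-t_-$ with $t_\pm\ge0$, and replace the term $\Lambda t^2$ by $\Lambda(t_+^2+t_-^2)$. Every block minimizer has $t_+t_-=0$. The iteration is therefore unchanged, and $t_++t_-=|t|$ after the first epoch. It suffices to show that $\mathbb E|t_k|$ is unbounded.

For $c\in(0,1)$, put $j=\lfloor c/\varepsilon\rfloor$. During epochs $k,\dots,k+j$, the point $(X,\nu)$ moves by $O(cR_k)$. Summing the second formula in (13) gives

$$\nu_{k+j}=\nu_k-\gamma cX_k+O\big((c^2+K^{-1})R_k\big),$$

with a constant independent of $c$. Choose $c$ small, and then $K$ large. Since $|t-\nu|<K^{-2}R$ on $\mathcal U$,

$$|t_k|+|t_{k+j}|\ge\max\{|\nu_k|,\gamma c|X_k|\}-O\big((c^2+K^{-1})R_k\big)\ge\tfrac12\gamma cR_k.$$

By Fatou's lemma, $\mathbb ER_k\to\infty$. Hence $\mathbb E|t_k|$ is unbounded, which completes the proof of Theorem 3. ∎
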